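\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\n}{\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ol}{\overline}
\newcommand{\ot}{\otimes}
\newcommand{\we}{\wedge}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\grad}{grad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Lorentzian manifolds with $\nabla^rR=0$]{Structure of $r$th-order symmetric\\ Lorentzian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Lorentzian manifolds whose curvature tensor satisfies $\n^rR=0$ are determined for every $r$. Those which are not locally symmetric are locally products of a plane wave with polynomial profile and a Riemannian symmetric space. The splitting is global in the complete and simply connected case, and there are no compact examples. The classification was known for $r\le3$, and it proves a conjecture of Senovilla on the existence of a parallel lightlike vector field. We also solve the weaker equation $\n^rW=0$ for the Weyl tensor. In arbitrary signature, a non-symmetric solution of $\n^rR=0$ has locally a parallel totally lightlike distribution, but an explicit metric of index $2$ shows that it need not have any parallel vector field, even for $r=2$.
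\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In Riemannian geometry nothing new is obtained by differentiating the curvature tensor $R$ more than once. By theorems of Nomizu and Ozeki \cite{NO} and Tanno \cite{Ta}, the equation
\begin{equation}\label{rsym}
\n^rR=0,\qquad r\ge2,
\end{equation}
forces $\n R=0$. Indefinite metrics behave differently. A semi-Riemannian manifold satisfying \eqref{rsym} is called \emph{$r$th-symmetric}, and \emph{proper} if $\n^{r-1}R\neq0$. Lorentzian examples of every order occur among the \emph{plane waves}
\begin{equation}\label{pw}
g_1=-2du\Big(dv+\sum_{i,j=1}^d p_{ij}(u)x^ix^j\,du\Big)+\sum_{i=1}^d(dx^i)^2,\qquad d\ge1,
\end{equation}
whose \emph{profile} $p(u)$ is a curve of symmetric matrices. Constant profiles give the symmetric spaces of Cahen and Wallach \cite{CW}, and polynomial profiles of degree $r-1$ give proper $r$th-symmetric spaces.

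The study of the converse was begun by Senovilla \cite{S1}. He proved that a simply connected proper 2nd-symmetric Lorentzian manifold has a parallel lightlike vector field, and conjectured the same for all orders \cite[Conjecture 1]{S1}. The case $r=2$ was then classified by Blanco, S\'anchez and Senovilla \cite{BSS}, locally and globally, and by Alekseevsky and Galaev \cite{AG}. Galaev \cite{Ga} settled $r=3$ by computing the holonomy invariant candidates for $\n^2R$. He observed that such a computation becomes much harder for $r\ge4$, and to our knowledge those orders have remained open; see also the survey \cite{S2}. Our main result covers all orders.

\begin{theorem}\label{main}
Let $r\ge2$. A Lorentzian manifold $(M,g)$ is proper $r$th-symmetric if and only if it is locally isometric to a product $(M_1\times M_2,g_1\oplus g_2)$, where
\begin{itemize}
\item $M_1=\R^{d+2}$ carries the metric \eqref{pw}, with $p$ a polynomial of degree exactly $r-1$;
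\item $M_2$ is a simply connected Riemannian symmetric space without Euclidean factor, possibly a point.
\end{itemize}
If such a manifold is geodesically complete and simply connected, it is globally isometric to one of these products.
\end{theorem}

The hypothesis can be weakened to a condition on the Weyl tensor $W$ alone. For $\n W=0$ the local structure is due to Derdzi\'nski and Roter \cite{DR1}. The higher orders are as follows.

\begin{theorem}\label{weyl}
Let $r\ge2$. A Lorentzian manifold of dimension $n\ge4$ satisfies $\n^rW=0$ and $\n^{r-1}W\ne0$ if and only if it is locally isometric to
\begin{enumerate}
\item[(i)] a product as in Theorem \ref{main} in which $M_2$ is not a point, or
\item[(ii)] an $n$-dimensional plane wave \eqref{pw} such that the trace-free part of $p$ is a polynomial of degree exactly $r-1$, the trace being an arbitrary smooth function.
\end{enumerate}
\end{theorem}

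\begin{coro}\label{cpt}
Let $M$ be as in Theorem \ref{main} or \ref{weyl}. Then $M$, or a double cover of it, carries a function whose gradient is parallel and lightlike. In particular, $M$ is not compact.
\end{coro}

This proves Senovilla's conjecture and answers the question on compact quotients raised in \cite{BSS}. It contrasts with the existence of compact Lorentzian manifolds with $\n W=0$ which are neither conformally flat nor locally symmetric \cite{DR2}.

It is also asked in \cite{BSS} whether the parallel vector field survives when the index exceeds one. It does not, although a weaker statement is true.

\begin{theorem}\label{index}
\begin{enumerate}
\item In any signature, each point of a proper $r$th-symmetric space, $r\ge2$, has a neighbourhood with a non-zero parallel distribution of totally lightlike subspaces.
\item There is a proper 2nd-symmetric metric of index $2$ on $\R^6$ which has no non-zero parallel vector field on any open set. Such metrics exist, in suitable dimensions, for every index greater than one.
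\end{enumerate}
\end{theorem}

The idea is to avoid computing $\n^{r-1}R$. Call a section $T$ of a vector bundle \emph{polynomial} if $\n^kT=0$ for some $k$. We show that, when the bundle has a parallel positive definite metric, its curvature annihilates every polynomial section (Lemma \ref{key}). A holonomy argument provides a parallel lightlike vector field $K$, and the bundle $K^\perp/K$ is positive definite. Repeated use of the lemma shows that this bundle is flat, once Riemannian factors have been removed. The metric is then a pp-wave, and a scaling argument shows that it is a plane wave.

Several ingredients are borrowed. The use of a homothetic vector field in the irreducible case goes back to \cite{NO,Ta}. Starting from the local symmetry of the spacelike leaves, and separating their flat part by means of the Ricci tensor, is the strategy of \cite{BSS}. Algebraic statements like Lemma \ref{alg} appear in \cite{S1,BSS,Ga}, and transverse vectors adapted to the curvature are used in \cite{Ga}. A degree comparison like that of our fifth step occurs in the recent work \cite{S3} on Riemannian recurrent spaces.

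\subsection{Outline of the paper}
Section \ref{s2} fixes the notation. Section \ref{s3} deals with polynomial sections and produces the parallel lightlike vector field. Section \ref{s4} contains the facts we need on Brinkmann spaces and pp-waves. In Section \ref{s5} we prove that $K^\perp/K$ is flat and deduce the Lorentzian results. Theorem \ref{index} is proved in Section \ref{s6}.

\medskip

Three related problems are not solved here. We give no classification for index greater than one. We do not treat the recurrent equation $\n^rR=t\ot R$ of \cite[Conjecture 2]{S1}. Finally, we do not know whether it would suffice to assume that $R$ is polynomial along geodesics, since Lemma \ref{key} uses the non-symmetrized derivatives.

\section{Notation and conventions}\label{s2}

Manifolds are smooth and connected, and the Lorentzian signature is $(-,+,\dots,+)$. We put
\[
R(X,Y)=[\n_X,\n_Y]-\n_{[X,Y]},\qquad R(X,Y,Z,V)=g(R(X,Y)Z,V),
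\]
and $\Ric(Y,Z)=\tr(X\mapsto R(X,Y)Z)$. For $n\ge4$, with $\Psi=\frac1{n-2}\big(\Ric-\frac{\scal}{2(n-1)}g\big)$, the Weyl tensor is defined by
\begin{equation}\label{RW}
\begin{split}
R(X,Y,Z,V)=W(X,Y,Z,V)&+\Psi(Y,Z)g(X,V)+\Psi(X,V)g(Y,Z)\\
&-\Psi(X,Z)g(Y,V)-\Psi(Y,V)g(X,Z).
\end{split}
\end{equation}
Whenever $W$ is mentioned, $n\ge4$ is understood. In $\n^kT$ the derivative taken last occupies the first slot. For one-forms, $\alpha\we\beta=\alpha\ot\beta-\beta\ot\alpha$ and $2\alpha\beta=\alpha\ot\beta+\beta\ot\alpha$. A bundle with connection is \emph{Euclidean} if it has a parallel positive definite metric $\langle\,,\rangle$. The trace-free part of a symmetric tensor $A$ is $A^\circ$.

A manifold is \emph{irreducible} if its only parallel distributions are $0$ and $TM$, and \emph{indecomposable} if these are its only non-degenerate parallel distributions. A non-degenerate parallel distribution splits the metric as a product near each point \cite{Wu}. Hence every point has a neighbourhood which is a product of simply connected indecomposable manifolds: among the neighbourhoods which are products of simply connected manifolds of positive dimension, take one with the largest number of factors. We call it a \emph{de Rham--Wu neighbourhood}.

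\section{Polynomial sections on semi-Riemannian manifolds}\label{s3}

\subsection{Generalities}
Let $E\to M$ be a vector bundle with a connection. Higher derivatives of its sections are formed with the help of the Levi-Civita connection of $M$.

\begin{defn}
A section $T$ of $E$ is \emph{polynomial} if $\n^kT=0$ for some $k\ge1$.
\end{defn}

The following rules will be used without further mention. Sums, tensor products and covariant derivatives of polynomial sections are polynomial. So are their images under parallel bundle maps, such as contractions, restrictions to parallel subbundles and projections to quotients. If the image of $T$ under an injective parallel map is polynomial, so is $T$. For instance, a non-zero parallel one-form can be cancelled from a tensor product. Finally, if $\n^kT=0$, the components of $T$ in a parallel frame along a geodesic are polynomials of degree less than $k$.

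\begin{lemma}\label{key}
If $T$ is a polynomial section of a Euclidean bundle $E$ with curvature $R^E$, then $R^E(X,Y)T=0$ for all $X,Y\in TM$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the bundle of pairs $(f,e)$, where $f:\R^n\to T_oM$ is a linear isomorphism and $e:\R^l\to E_o$ is an isometry, $o\in M$. For $x\in\R^n$, let $D_x$ be the horizontal vector field on $\mathcal F$ whose value at $(f,e)$ projects to $fx$. The function $\hat T(f,e)=e^{-1}T_o$ satisfies
\[
D_{x_1}\cdots D_{x_k}\hat T=e^{-1}(\n^kT)(fx_1,\dots,fx_k).
\]
Fix $x,y\in\R^n$ and put $Z=[D_x,D_y]$. Then $Z\hat T=e^{-1}R^E(fx,fy)T$, and $Z^k\hat T=0$ for large $k$. Thus $\hat T$ is a polynomial curve in $\R^l$ along each integral curve of $Z$.

The Hessian of a function on $M$ is symmetric, so $Z$ annihilates every function pulled back from $M$. In particular $Z|\hat T|^2=0$. A polynomial curve in a Euclidean space whose norm is constant on an interval is constant. Hence $Z\hat T=0$.
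\end{proof}

\subsection{Existence of a parallel lightlike vector field}

\begin{lemma}\label{lin}
Let $M$ be simply connected and indecomposable, and let $U$ be a tensor field with $\n^2U=0$ and $\n U\neq0$.
\begin{enumerate}
\item If $M$ is irreducible, there is a vector field $\xi$ with $\n\xi=\Id$.
\item If $M$ is Lorentzian and not irreducible, it has a parallel lightlike vector field.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be the tensor bundle of $U$. The map $\Theta:TM\to E$, $X\mapsto\n_XU$, is parallel and non-zero.

(1) Here $\Theta$ is injective. In characteristic zero, tensor products of finite-dimensional completely reducible representations of a group are completely reducible \cite{Ch}. Applied to the holonomy group, this gives a parallel map $\pi:E\to TM$ with $\pi\Theta=\Id$. Take $\xi=\pi U$.

(2) Choose a parallel distribution $\mathcal N\ne0,TM$ containing $\ker\Theta$. It is degenerate, so $L=\mathcal N\cap\mathcal N^\perp$ is a parallel lightlike line field, and $\ker\Theta\subset L^\perp$. Let $\mathfrak h$ be the holonomy algebra at a point $o$. The holonomy group is connected, so it suffices to show that $\mathfrak h$ annihilates $L_o$. Suppose instead that some $h\in\mathfrak h$ acts as the identity on $L_o$.

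The map $\Theta$ identifies $\Lambda=TM/L^\perp\cong L^*$ with a line subbundle of $E/\Theta(L^\perp)$. The class $[U]$ of $U$ in this quotient satisfies $\n_X[U]=[X]\in\Lambda$. Therefore the field of affine lines $[U]+\Lambda$ is invariant under parallel transport. So $\mathfrak h$ acts on an affine line, and the linear part of $h$ is $-1$.

The stabilizer of $L_o$ in $\mathfrak{so}(T_oM)$ has an ideal isomorphic to $\mathrm{Hom}(L_o^\perp/L_o,L_o)$, with quotient $\R\oplus\mathfrak{so}(L_o^\perp/L_o)$. The eigenvalues of $\mathrm{ad}\,h$ have real part $1$ on the ideal and $0$ on the quotient. If some element of $\mathfrak h$ acted on the affine line as a non-zero translation, $-1$ would be an eigenvalue of $\mathrm{ad}\,h$. Hence the image of $\mathfrak h$ is spanned by that of $h$, and it fixes a point.

This point extends to a parallel section $U_0$ of $[U]+\Lambda$. The section $\zeta=[U]-U_0$ of $\Lambda$ satisfies $\n_X\zeta=[X]$. It is thus non-zero on a dense set, and $R^\Lambda(X,Y)\zeta=0$ because the torsion vanishes. So $\Lambda$ and $L$ are flat, which contradicts the choice of $h$.
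\end{proof}

\begin{prop}\label{null}
Let $M$ be simply connected and indecomposable, and let $T$ be $R$ or $W$. If $T$ is polynomial but not parallel, then $M$ is not irreducible. If moreover $M$ is Lorentzian, it has a parallel lightlike vector field.
\end{prop}

\begin{proof}
Let $k\ge1$ satisfy $\n^{k+1}T=0\neq\n^kT$, and apply Lemma \ref{lin} to $U=\n^{k-1}T$. We only need to exclude a field $\xi$ with $\n\xi=\Id$. Such a field is homothetic, so its flow preserves $\n$, and it preserves $T$ as a tensor of type $(1,3)$. Then
\[
0=\mathcal L_\xi\n^kT=\n_\xi\n^kT+(k+2)\n^kT=(k+2)\n^kT,
\]
a contradiction.
\end{proof}

\subsection{The Weyl tensor of a product}

\begin{lemma}\label{prod}
If $W$ is polynomial on a product of two manifolds of positive dimension, then so is $R$.
\end{lemma}

\begin{proof}
Let $g_i,n_i,\Ric_i,s_i$ be the metric, dimension, Ricci tensor and scalar curvature of the $i$th factor, and let $\Psi_i$ be the restriction of $\Psi$ to that factor. Take $X,V$ tangent to the first factor and $Y,Z$ tangent to the second in \eqref{RW}. We find that $\Psi_1\ot g_2+g_1\ot\Psi_2$ is polynomial. Separating traces, so are $\Ric_1^\circ$, $\Ric_2^\circ$ and
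\[
\frac{n_2-1}{n_1}\,s_1+\frac{n_1-1}{n_2}\,s_2 .
\]
If $n_2\ge2$, differentiation along the first factor shows that $ds_1$ is polynomial. If $n_2=1$, then $n_1\ge3$, and the same follows from $\mathrm{div}\,\Ric_1^\circ=(\frac12-\frac1{n_1})ds_1$. By symmetry $ds_2$ is polynomial too. Hence $\Ric$ is polynomial, and \eqref{RW} applies.
\end{proof}

\section{Brinkmann spaces}\label{s4}

In this section $M$ is a simply connected \emph{Brinkmann space}, that is, a Lorentzian manifold with a parallel lightlike vector field $K$. We write $K=\grad u$, so that $K^\perp=\ker du$. The function $u$ is polynomial.

\subsection{The screen bundle}
The \emph{screen bundle} $S=K^\perp/K$ is Euclidean. We denote its curvature by $F$, and call the sections of its tensor bundles \emph{screen tensors}. Vectors of $K^\perp$ and their classes in $S$ are written with the same letters. We have
\[
\langle F(X,Y)z,w\rangle=R(X,Y,z,w),\qquad X,Y\in TM,\quad z,w\in K^\perp .
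\]
Since $K$ is parallel, and hence Killing, every $\n^jR$ vanishes when one of its arguments is $K$. In particular the restriction of $F$ to $K^\perp\times K^\perp$ defines an algebraic curvature tensor $\ol R$ on $S$. Moreover,
\begin{equation}\label{ric}
\Ric(Y,z)=\tr_S\big(x\mapsto F(x,Y)z\big),\qquad Y\in TM,\quad z\in K^\perp .
\end{equation}

A hypersurface of a level set of $u$ which is transverse to $K$ will be called a \emph{leaf}. It is a Riemannian manifold whose tangent bundle is identified with $S$. The connection of $S$ is metric and torsion-free on the leaf, so it is its Levi-Civita connection. The curvature of the leaf is therefore $\ol R$, and its iterated derivatives are restrictions of the $\n^j\ol R$.

If a screen tensor $T$ is parallel along $K^\perp$, we define $T'$ by $\n T=du\ot T'$.

\begin{lemma}\label{expand}
A polynomial screen tensor $T$ which is parallel along $K^\perp$ is a finite sum $\sum_ju^jT_j$ with parallel coefficients $T_j$.
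\end{lemma}

\begin{proof}
By Lemma \ref{key}, $0=F(X,Y)\cdot T=du(Y)\n_XT'-du(X)\n_YT'$. So $T'$ is also parallel along $K^\perp$. If $\n^kT=0$, then $\n^{k-1}T'=0$. By induction $T'=\sum u^jC_j$ with $C_j$ parallel, and then $T-\sum u^{j+1}C_j/(j+1)$ is parallel.
\end{proof}

\begin{lemma}\label{WF}
If $R$ or $W$ is polynomial, then so is $F$.
\end{lemma}

\begin{proof}
Only the case of $W$ needs an argument. We have $\Psi(K,\cdot)=\sigma\,du$, where $\sigma$ is a constant multiple of $\scal$. With $X=K$ and $V\in K^\perp$, formula \eqref{RW} gives
\[
W(K,Y,Z,V)=du(Z)\,(\Psi+\sigma g)(Y,V).
\]
So the restriction of $\Psi+\sigma g$ to $TM\times K^\perp$ is polynomial. For $V=K$ it equals $2\sigma\,du$. Hence $\sigma$ is polynomial, and so is the restriction of $\Psi$ to $TM\times K^\perp$. No other values of $\Psi$ occur in \eqref{RW} when $Z,V\in K^\perp$.
\end{proof}

\subsection{pp-waves}
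If $F=0$, then $M$ is called a \emph{pp-wave}. It is classical (see \cite{GL}) that each point then has coordinates $(u,v,x^1,\dots,x^d)$, $d=n-2$, in which $K=-\partial_v$ and
\begin{equation}\label{pp}
g=-2du\big(dv+H(u,x)\,du\big)+\sum_i(dx^i)^2 .
\end{equation}
The classes of the $\partial_i$ form a parallel frame of $S$. Straight lines with $u,v$ constant are geodesics. The geodesics which can be parametrized by $u$ project onto the solutions of
\begin{equation}\label{newton}
\ddot x=-\grad_xH(u,x).
\end{equation}
Up to symmetries, the only curvature components are $R(\partial_i,\partial_u,\partial_u,\partial_j)=A_{ij}$, where $A=\Hess_xH$. Thus $R$ is the image of the screen tensor $A$ under an injective parallel map. For $d\ge2$, the image of $A^\circ$ is $W$. For the plane wave \eqref{pw} we get
\begin{equation}\label{dA}
\n^kA=2\,du^{\ot k}\ot p^{(k)}(u).
\end{equation}

\begin{prop}\label{plane}
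A pp-wave on which $R$ or $W$ is polynomial is locally a plane wave.
\end{prop}

\begin{proof}
Let $\hat A$ be $A$ in the first case and $A^\circ$ in the second, so that $\n^r\hat A=0$ for some $r$. Work in a coordinate box. The straight lines show that $\hat A$ is a polynomial in $x$ of degree less than $r$. In the second case we also use
\[
\sum_j\partial_jA^\circ_{ij}=\Big(1-\frac1d\Big)\partial_i\tr A .
\]
In both cases it follows that $H$ is a polynomial in $x$ with coefficients smooth in $u$. We extend it to all $x\in\R^d$. The identity $\n^r\hat A=0$ is polynomial in $x$, so it persists.

Let $\delta$ be the degree of $H$ in $x$, and suppose that $\delta\ge3$. Choose $u_0$ such that the homogeneous part $Q$ of degree $\delta$ of $H(u_0,\cdot)$ is not zero. As $\lambda\to\infty$,
\[
H_\lambda(s,z)=\lambda^{-\delta}H(u_0+\lambda^{1-\delta/2}s,\lambda z)\longrightarrow Q(z),
\]
locally uniformly with all derivatives. The substitution $z(s)=\lambda^{-1}x(u_0+\lambda^{1-\delta/2}s)$ turns \eqref{newton} into $\ddot z=-\grad H_\lambda$. So along every solution of the latter equation $\Hess H_\lambda$, or its trace-free part, is a polynomial in $s$ of degree less than $r$. Passing to the limit, the same holds for $\Hess Q$ along the solutions of $\ddot z=-\grad Q$.

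Let $e$ be a point of the unit sphere where $|Q|$ is largest, and put $c=Q(e)\neq0$. Then $\grad Q(e)=\delta c\,e$, and for every unit vector $w\perp e$,
\[
c^{-1}\Hess Q(e)(w,w)\le\delta<\delta(\delta-1)=c^{-1}\Hess Q(e)(e,e).
\]
Hence $\Hess Q(e)\ne0$, and its trace-free part is non-zero if $d\ge2$. Now $z=f(s)e$ is a solution whenever $\ddot f=-\delta cf^{\delta-1}$; we take $f(0)=1$. Along it $\Hess Q=f^{\delta-2}\Hess Q(e)$, so $\phi=f^{\delta-2}$ is a non-zero polynomial. The equation for $f$ gives
\[
\phi\ddot\phi=\frac{\delta-3}{\delta-2}\,\dot\phi^2-\delta(\delta-2)c\,\phi^3 .
\]
This is impossible, since the leading term of $\phi^3$ cannot cancel.

Therefore $H=p(u)(x,x)+b(u)\cdot x+b_0(u)$. Choose $\zeta(u)$ with $\ddot\zeta+2p\zeta+b=0$. The change $x=\tilde x+\zeta$, $v=\tilde v+\dot\zeta\cdot\tilde x+\psi(u)$ removes the linear term, and a suitable $\psi$ removes the remaining one.
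\end{proof}

\section{Proper $r$th-symmetric Lorentzian manifolds}\label{s5}

\subsection{Vanishing of the screen curvature}
The central result is the following.

\begin{theorem}\label{flat}
Let $M$ be a simply connected indecomposable Brinkmann space. If $F$ is polynomial, then $F=0$.
\end{theorem}

The proof takes five steps and uses one algebraic fact.

\begin{lemma}\label{alg}
Let $V$ be a Euclidean vector space and let $B:V\to\mathfrak{so}(V)$ be linear. Assume that, for all $x,y,z\in V$,
\[
\langle B_xy,z\rangle+\langle B_yz,x\rangle+\langle B_zx,y\rangle=0,\qquad B_{B_xy}=[B_x,B_y].
\]
Then $B=0$.
\end{lemma}

\begin{proof}
By the second identity each $B_x$ preserves $V_0=\ker B$, and hence $V_1=V_0^\perp$. It also gives $B_xx\in V_0$, so $B_xx=0$ for $x\in V_1$. Thus $\langle B_xy,z\rangle$ is totally skew on $V_1$, and it vanishes there by the first identity. For $x\in V_1$ and $y,z\in V_0$, the first identity reads $\langle B_xy,z\rangle=0$. So $B_x=0$ for all $x\in V_1$.
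\end{proof}

\subsubsection{First step: splitting of the screen bundle}
The leaves are Riemannian and have polynomial curvature, so they are locally symmetric \cite{Ta}. (This also follows from Proposition \ref{null}.) Hence $\ol R$ is parallel along $K^\perp$.

Decompose $S$ orthogonally into irreducible parallel subbundles. The operators $\ol R(x,y)$ preserve each of them. By the pair symmetry and the first Bianchi identity, $\ol R$ is the sum of its restrictions to them. Let $S_1,\dots,S_m$, $m\ge0$, be those on which $\ol R$ does not vanish identically.

A parallel symmetric form on $S_a$ is a constant multiple of the metric. So, by Lemma \ref{expand}, the Ricci tensor of $\ol R$ on $S_a$ is $\mu_a(u)\langle\,,\rangle$ for a real polynomial $\mu_a$. On each leaf, $S_a$ is tangent to a locally symmetric factor. Ricci-flat locally symmetric Riemannian manifolds are flat \cite[Section 3.1]{BSS}, so $\mu_a$ is not the zero polynomial.

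Put $\Delta=\mu_1(u)\cdots\mu_m(u)$, with $\Delta=1$ if $m=0$. We work on the dense open set $\{\Delta\neq0\}$. A section over this set is \emph{rational} if it has the form $\Delta^{-\ell}T$, with $T$ polynomial on $M$. Rational sections are stable under the operations listed in Section \ref{s3}. Lemma \ref{key} holds for them as well:
\begin{equation}\label{kill}
F(X,Y)\cdot T=0\quad\text{for every rational screen tensor }T.
\end{equation}

Define $\rho_a:TM\to S_a$ by $\langle\rho_aY,z\rangle=\Ric(Y,z)$ for $z\in S_a$. It is polynomial by \eqref{ric}. The rational map
\[
P_a=\mu_a(u)^{-1}\rho_a:TM\longrightarrow S_a
\]
extends the natural projection $K^\perp\to S_a$, which is parallel. Put $P=\sum_aP_a$. At each point we can choose a vector $N$ with
\[
du(N)=1,\qquad P_aN=0\quad\text{for all }a.
\]

\subsubsection{Second step: $F$ is determined by $\ol R$}
We claim that
\begin{equation}\label{FR}
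F(X,Y)=\ol R(PX,PY).
\end{equation}
The difference of the two sides is rational. It vanishes on $K^\perp\times K^\perp$, and also when one argument is $K$. So its value on $X\in TM$ and $y\in K^\perp$ is $du(X)B_y$, for a rational screen tensor $B:S\to\mathfrak{so}(S)$. Taking $X=N$ gives $B_y=F(N,y)$.

The first hypothesis of Lemma \ref{alg} is the Bianchi identity for $R(N,x,y,z)$. The second one says that $F(N,x)\cdot B=0$, which holds by \eqref{kill}. Hence $B=0$, and \eqref{FR} follows.

It remains to prove that $m=0$. Suppose not. Fix an index $a$ and write $\mu=\mu_a$.

\subsubsection{Third step: the derivative of $P_a$}
Since $P_a|_{K^\perp}$ is parallel,
\[
(\n_XP_a)Y=-du(Y)\,t(X)
\]
for a rational map $t:TM\to S_a$. Here $t(K)=0$, because $\n_KR=0$. The operators $\ol R(x,y)$, $x,y\in S_a$, vanish on the orthogonal complement of $S_a$ in $S$. They have no common kernel in $S_a$, as $\mu\ne0$. By \eqref{kill} they commute with the screen tensor $t|_S$. Hence $t|_S$ vanishes on the orthogonal complement of $S_a$. Let $\tau$ be its restriction to $S_a$.

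Then $t-\tau P_a=du\ot\eta$ for a rational section $\eta$ of $S_a$. By \eqref{kill} again, $\eta$ lies in the common kernel above, so $\eta=0$. We have shown that
\begin{equation}\label{dP}
(\n_XP_a)Y=-du(Y)\,\tau P_aX,
\end{equation}
where $\tau$ is a rational endomorphism of $S_a$ commuting with all $\ol R(x,y)$.

\subsubsection{Fourth step: integrability conditions}
By \eqref{FR}, the curvature of $S_a$ is $\ol R(P_a\,\cdot,P_a\,\cdot)$. Evaluate its second Bianchi identity on $N$ and $x,y\in S_a$. Using \eqref{dP}, we obtain
\[
\ol R'(x,y)+\ol R(\tau x,y)+\ol R(x,\tau y)=0 .
\]
Apply this to $z\in S_a$ and take the trace in $x$. The maps $x\mapsto\ol R(\tau x,y)z$ and $x\mapsto\tau\ol R(x,y)z=\ol R(x,y)\tau z$ have the same trace. Thus
\begin{equation}\label{sym}
\mu'\,\Id+\mu\,(\tau+\tau^*)=0 .
\end{equation}

Next let $X,Y\in K^\perp$. From \eqref{dP}, $(\n^2_{X,Y}P_a)N=-(\n_X\tau)P_aY$. The Ricci identity gives
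\[
(\n_Y\tau)P_aX-(\n_X\tau)P_aY=F(X,Y)P_aN-P_aR(X,Y)N .
\]
The right-hand side vanishes. Indeed $P_aN=0$, while $R(X,Y)N$ lies in $K^\perp$ and its product with any $z\in K^\perp$ is $\langle F(N,z)X,Y\rangle=0$, by \eqref{FR}. It follows that $\n_X\tau=0$ whenever $X\in K^\perp$ and $P_aX=0$. On $S_a$, the trilinear form $\langle(\n_x\tau)y,z\rangle$ is symmetric in $x,y$. It is skew in $y,z$ by \eqref{sym}, so it vanishes.

Therefore $\tau$ is parallel along $K^\perp$. By Lemma \ref{expand}, it is a combination of parallel tensors whose coefficients are rational functions of $u$.

\subsubsection{Fifth step: $P_a$ is parallel}
Define endomorphisms of $S_a$ by
\[
G_0=\mu\,\Id,\qquad G_{k+1}=G_k'-G_k\tau .
\]
They are all combinations of the kind just described, and so they are parallel along $K^\perp$. Along a geodesic $\gamma$ the number $du(\dot\gamma)$ is constant, and \eqref{dP} gives
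\begin{equation}\label{geo}
\n_{\dot\gamma}(P_a\dot\gamma)=-du(\dot\gamma)\,\tau P_a\dot\gamma .
\end{equation}
Differentiating $\rho_a\dot\gamma=G_0P_a\dot\gamma$ repeatedly, we find
\[
(\n^k_{X,\dots,X}\,\rho_a)X=du(X)^k\,G_kP_aX\qquad\text{for all }X\in TM.
\]
Polarize this identity and restrict one argument to $K^\perp$. The result expresses $du^{\ot k}\ot G_k$ as the image of $\n^k\rho_a$ under a parallel map. Hence each $G_k$ extends to a \emph{polynomial} section on $M$, and $G_k=0$ for large $k$.

Let $G$ be the last $G_k$ which is not identically zero. Then $G'=G\tau$. By Lemma \ref{expand}, $|G|^2=\tr(GG^*)$ is a non-zero polynomial in $u$. By \eqref{sym},
\[
(|G|^2)'=\tr\big(G(\tau+\tau^*)G^*\big)=-\frac{\mu'}{\mu}\,|G|^2 .
\]
So the product of the non-zero polynomials $\mu$ and $|G|^2$ is constant, and $\mu$ itself is constant.

Now $P_a=\mu^{-1}\rho_a$ is polynomial on all of $M$, and $\tau$ is skew by \eqref{sym}. By \eqref{geo}, along each geodesic $P_a\dot\gamma$ has constant norm. Its components in a parallel frame are polynomials, so they are constant. Then \eqref{geo} gives $\tau=0$, and $P_a$ is parallel by \eqref{dP} and density.

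The kernel of $P_a$ is thus a parallel distribution different from $TM$. It contains $K$ and $N$, which span a timelike plane, so it is non-degenerate. This contradicts indecomposability. Hence $m=0$, and \eqref{FR} gives $F=0$. Theorem \ref{flat} is proved. \qed

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
The stated products are proper $r$th-symmetric by \eqref{dA}. Conversely, let $M$ be proper $r$th-symmetric. The parallel tensor $\n^{r-1}R$ vanishes nowhere. Take a de Rham--Wu neighbourhood of any point. All its factors satisfy $\n^rR=0$, so the positive definite ones are locally symmetric. The remaining factor is therefore Lorentzian and proper $r$th-symmetric.

By Proposition \ref{null} this factor is a Brinkmann space. By Lemma \ref{WF} and Theorem \ref{flat} it is a pp-wave, and by Proposition \ref{plane} it is locally a plane wave. Formula \eqref{dA} shows that its profile is a polynomial of degree $r-1$. Flat Riemannian factors are absorbed into the plane wave by extending $p$ by zero. This proves the local statement.

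For the global one we argue as in \cite[Section 3.3]{BSS}. The products $M_1\times M_2$ are analytic and simply connected. They are complete, since the geodesic equations of $M_1$ reduce to linear equations and a quadrature. Being locally isometric to such products, $M$ is analytic in normal coordinates. Finally, an isometry between connected open subsets of two complete, simply connected, analytic semi-Riemannian manifolds extends to a global isometry \cite[Ch.~VI, \S6]{KN}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weyl}]
We first compute the order of $W$ in the models. On an $n$-dimensional plane wave, \eqref{dA} shows that $\n^kW=0$ if and only if $(p^\circ)^{(k)}=0$. On a product with a symmetric space $M_2$ which is not a point, and for $k\ge1$, the tensor $\n^kR$ has the same algebraic form as for a plane wave, with the matrix $p^{(k)}\oplus0$. The trace-free part of this matrix vanishes only if $p^{(k)}=0$. So $\n^kW=0$ if and only if $p^{(k)}=0$.

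It remains to show that a manifold with $W$ polynomial and not parallel is locally one of these models. Take a de Rham--Wu neighbourhood. If it has several factors, $R$ is polynomial by Lemma \ref{prod}. It is not parallel, so Theorem \ref{main} applies for some order. If there is a single factor, Proposition \ref{null}, Lemma \ref{WF}, Theorem \ref{flat} and Proposition \ref{plane} show in turn that it is locally a plane wave.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cpt}]
In all the local models, the Ricci endomorphism has square zero on the plane wave factor $M_1$ and is invertible on $M_2$. So $TM_1$ is an intrinsically defined distribution of constant rank. In particular, only one of the two cases of Theorem \ref{weyl} occurs on $M$, and case (i) falls under Theorem \ref{main}.

Put $(T,q)=(R,p)$ in the situation of Theorem \ref{main}, and $(T,q)=(W,p^\circ)$ in case (ii). The first slot of $\n^{r-1}T$ determines $du$ up to a constant factor. Once $du$ is chosen, $q$ and its derivatives are intrinsic screen tensors of $M_1$. Replacing $du$ by $c\,du$ multiplies $q^{(k)}$ by $c^{-k-2}$. Hence the condition $|q^{(r-1)}|=1$ determines $du$ up to sign.

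With this normalization the function $\langle q^{(r-2)},q^{(r-1)}\rangle$ has differential $du$, and it is determined up to the same sign. It is therefore globally defined on $M$ or on a double cover. Since it has no critical points, $M$ is not compact.
\end{proof}

\section{Metrics of higher index}\label{s6}

\subsection{Proof of Theorem \ref{index}(1)}
Some factor of a de Rham--Wu neighbourhood has polynomial, non-parallel curvature. By Proposition \ref{null} it has a non-trivial parallel distribution $\mathcal N$. The factor is indecomposable, so $\mathcal N$ is degenerate. Then $\mathcal N\cap\mathcal N^\perp$ is non-zero, parallel and totally lightlike. \qed

\subsection{Proof of Theorem \ref{index}(2)}
The example is obtained by adding two spacelike directions to the Riemann extension \cite{PW} of a de Sitter plane. On $\R^6$, with coordinates $(x,y,z_1,z_2,w_1,w_2)$, put
\[
a=dy,\qquad b=dx+\tfrac12x^2dy,\qquad\varphi=-x\,dy,\qquad\omega=a\we b .
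\]
These forms satisfy $da=-\varphi\we a$, $db=\varphi\we b$ and $d\varphi=\omega$. Complete $a,b$ to a coframe with
\[
\theta_1=dz_1,\qquad\theta_2=dz_2+2\sqrt2\,\varphi,\qquad
\alpha=dw_1-w_1\varphi+z_1b,\qquad\beta=dw_2+w_2\varphi+z_1a .
\]
The metric
\[
g=2a\alpha+2b\beta+\theta_1^2+\theta_2^2
\]
has index $2$. We abbreviate
\[
\kappa=a\ot b+b\ot a,\qquad\sigma_\pm=\sqrt2\,\theta_2\pm\theta_1,\qquad\chi=\sqrt2\,\theta_2-w_1a+w_2b .
\]
The Levi-Civita connection is given by
\begin{align*}
\n a&=-\varphi\ot a,&\n\theta_1&=\kappa,&\n\alpha&=\varphi\ot\alpha+b\ot\sigma_-+\chi\ot b,\\
\n b&=\varphi\ot b,&\n\theta_2&=\sqrt2\,\omega,&\n\beta&=-\varphi\ot\beta-a\ot\sigma_+-\chi\ot a .
\end{align*}
Indeed, these formulas give $\n g=0$. Replacing $\ot$ by $\we$ in them gives the exterior derivatives of the coframe, which are those listed above together with
\[
d\theta_2=2\sqrt2\,\omega,\qquad d\alpha=\varphi\we\alpha+\theta_1\we b-w_1\omega,\qquad d\beta=-\varphi\we\beta+\theta_1\we a+w_2\omega .
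\]
So the torsion vanishes. Note that $\omega$ and $\kappa$ are parallel, and that
\begin{equation}\label{sig}
\n\sigma_+=3\,a\ot b-b\ot a,\qquad\n\sigma_-=a\ot b-3\,b\ot a .
\end{equation}

Put $\Omega=a\we\alpha-b\we\beta$ and $\Xi=d\chi+\omega=\Omega+(5-2z_1)\omega$. The action of the curvature on the coframe, computed as $d^\n\n$, is
\begin{equation}\label{act}
\begin{aligned}
R\cdot a&=-\omega\ot a,&\qquad R\cdot\theta_1&=0,&\qquad R\cdot\alpha&=\omega\ot\alpha+\Xi\ot b,\\
R\cdot b&=\omega\ot b,&R\cdot\theta_2&=0,&R\cdot\beta&=-\omega\ot\beta-\Xi\ot a .
\end{aligned}
\end{equation}
Hence the covariant curvature tensor is
\[
R=\omega\ot\Omega+\Omega\ot\omega+(5-2z_1)\,\omega\ot\omega .
\]
The connection formulas and \eqref{sig} give
\[
\n\Omega=b\ot(a\we\sigma_-)+a\ot(b\we\sigma_+),\qquad\n^2\Omega=\kappa\ot\omega,\qquad\n^2z_1=\kappa .
\]
Therefore $\n^2R=(1+1-2)\,\kappa\ot\omega\ot\omega=0$. On the other hand, $\n_XR=-2\,\omega\ot\omega\ne0$ for the frame vector $X$ dual to $\theta_1$. So $g$ is proper 2nd-symmetric.

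Evaluate \eqref{act} on the frame vectors dual to $a$ and $b$. The resulting operator is invertible on the span of $a,b,\alpha,\beta$, and it annihilates $\theta_1$ and $\theta_2$. A local parallel one-form lies in its kernel, so it has the form $f_1\theta_1+f_2\theta_2$. Its derivative is
\[
df_1\ot\theta_1+df_2\ot\theta_2+f_1\kappa+\sqrt2\,f_2\,\omega ,
\]
which vanishes only if $f_1=f_2=0$. Thus there is no non-zero local parallel vector field.

For higher index, take the product with a space of non-zero constant curvature, of dimension at least two and of the required index. Such a space is locally symmetric and has no non-zero local parallel vector field. \qed

\end{document}
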